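\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\textit{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dP}{\,\mathrm{d}P}
\newcommand{\gain}[2]{D(P\|#1\rightsquigarrow #2)}

\begin{document}

\title{Reverse Information Projections from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reverse information projection (RIPr) of a measure on a convex set is the
basis of optimal testing with \E-statistics. Lardy, Gr\"unwald and Harremo\"es
proved that it exists, and is the limit of every minimizing sequence, as soon
as the minimax description gain is finite. We give a short proof of their
theorem in its full generality, for arbitrary finite measures. The proof rests
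on one inequality, which bounds the gain from mixing one measure into another
with weight $t$. At $t=1/2$ it produces the projection, and as $t\to0$ it
produces the bound on the likelihood ratio. The only tools are Jensen's
inequality, Fatou's lemma and the basic properties of $L_1$. We also show that
the theorem leads to an optimal \E-statistic when the gain is infinite, without
an appeal to a Koml\'os-type lemma.
\end{abstract}

\begin{IEEEkeywords}
Reverse Information Projections, Description Gain, Convexity,
\texttt{E}-variables.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{F}{or} finite measures $P$ and $Q$ with densities $p$ and $q$, let
\[
D(P\|Q)=\int_\Omega\ln\frac pq\dP-P(\Omega)+Q(\Omega)
\]
denote the information divergence. Minimizing it over $Q$ in a convex set $\cC$
leads to the reverse information projection (RIPr) of $P$ on $\cC$. For
probability measures, Li~\cite{li} constructed the RIPr under the condition that
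the infimum is finite, and Gr\"unwald et al.~\cite{ghk} showed that it yields
the best \E-statistic for testing $\cC$ against $P$. Two measures can often be
compared even if both lie at infinite divergence from $P$, by means of the
\emph{description gain}
\begin{equation}\label{eq:gain}
\gain{Q}{R}=\int_\Omega\ln\frac rq\dP-R(\Omega)+Q(\Omega).
\end{equation}
We abbreviate the largest gain available from $Q$ to
\[
\delta(Q):=\gain{Q}{\cC}=\sup_{R\in\cC}\gain{Q}{R}.
\]
The main theorem of Lardy, Gr\"unwald and Harremo\"es~\cite{lgh} says that the
RIPr exists whenever $\delta$ is finite somewhere on $\cC$. Their proof develops
a complete metric from an averaged Bregman divergence and ends with a
calculation involving Itakura--Saito divergences. For probability measures,
Larsson, Ramdas and Ruf~\cite{lrr} later recovered the result within their
theory of the numeraire \E-variable. In this work we prove the full theorem
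directly from the definition of $\delta$, with neither apparatus.

\subsection{Contents and Overview}
Section~\ref{sec:background} fixes the setting. Section~\ref{sec:ripr} states
the inequality on which everything rests (Lemma~\ref{lem:mix}) and the main
result (Theorem~\ref{thm:main}), and compares our proof with the earlier ones.
Section~\ref{sec:estat} draws two consequences for \E-statistics, and
Section~\ref{sec:summary} concludes. The proofs are in the Appendix. Its first
subsection is the entire proof of Theorem~\ref{thm:main} and quotes no result on
projections.

\section{Background}\label{sec:background}

\subsection{Preliminaries}
Our assumptions are those of~\cite{lgh}. On a measurable space
$(\Omega,\mathcal F)$ we are given a finite measure $P$ and a convex set $\cC$
of finite measures, and $P\ll Q^*$ for some $Q^*\in\cC$. All these measures have
densities, written in lowercase, with respect to one $\sigma$-finite measure
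$\mu$. A further finite measure $P'$ is accommodated by replacing $\mu$ with
$\mu+P'$, which does not affect ratios of densities.

For $c>0$ we put $\ln(c/0)=\infty$ and $\ln(0/c)=-\infty$. The gain
\eqref{eq:gain} is undefined if $0/0$ occurs on a set of positive $P$-measure,
or if the integral does not exist in $[-\infty,\infty]$. Undefined gains are
left out of suprema and infima. The likelihood ratio $\mathrm dP/\mathrm dQ$ is
$p/q$, taken to be zero where $p=0$. The norm of $L_1(P)$ is $\|\cdot\|_1$, and
``a.e.''\ always refers to $P$.

\subsection{Convergence of Densities}
For functions $f,f'$ that are positive and finite a.e., with mean
$\bar f=(f+f')/2$, the distance $m_P$ of~\cite{lgh} is given by
\[
m_P^2(f,f')=\frac12\int_\Omega
\Bigl(\ln\frac{\bar f}{f}+\ln\frac{\bar f}{f'}\Bigr)\dP .
\]
Since $\bar f/\sqrt{ff'}=\frac12\bigl(\sqrt{f/f'}+\sqrt{f'/f}\bigr)$, this is
the same as
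\begin{equation}\label{eq:cosh}
m_P^2(f,f')=\int_\Omega\ln\cosh\Bigl(\frac12\ln\frac f{f'}\Bigr)\dP .
\end{equation}
The function $\ln\cosh$ is even and convex, vanishes only at zero, and satisfies
$|y|-\ln2\le\ln\cosh y\le|y|$. We need nothing else about $m_P$, not even the
triangle inequality.

\subsection{E-statistics}
Suppose that $P$ and the elements of $\cC$ are probability measures. A
measurable $E:\Omega\to[0,\infty]$ is an \emph{\E-statistic} if
$\int_\Omega E\,\mathrm dQ\le1$ for every $Q\in\cC$. Following~\cite{lgh}, an
\E-statistic $E^*$ is called \emph{strongest} if $\int_\Omega\ln(E^*/E)\dP$
exists and is nonnegative for every \E-statistic $E$. Because $\ln x\le x-1$, it
suffices that $E^*$ is positive and finite a.e.\ and that
\begin{equation}\label{eq:numeraire}
\int_\Omega\frac{E}{E^*}\dP\le1\qquad\text{for every \E-statistic }E.
\end{equation}
This is the numeraire property of~\cite{lrr}.

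\section{The Reverse Information Projection}\label{sec:ripr}

By convexity, the switch from $Q$ to a mixture $(1-t)Q+tR$ is among those that
$\delta(Q)$ controls. Written out, this is the following inequality.

\begin{lemma}\label{lem:mix}
Let $Q\in\cC$ satisfy $\delta(Q)<\infty$. Then $q>0$ a.e., and for all $R\in\cC$
and $0<t<1$,
\begin{equation}\label{eq:mix}
\int_\Omega\ln\Bigl(1-t+t\,\frac rq\Bigr)\dP
\le\delta(Q)+t\bigl(R(\Omega)-Q(\Omega)\bigr).
\end{equation}
\end{lemma}

The integrand is at least $\ln(1-t)$. Hence the integral always exists, and no
integrability has to be checked before \eqref{eq:mix} is added to another
inequality or passed to a limit. The error term $\delta(Q)$ can be made as small
as we please.

\begin{proposition}\label{prop:zero}
If $\inf_{Q\in\cC}\delta(Q)$ is finite, then it is zero.
\end{proposition}

We can now state the main result, which is \cite[Theorem~3]{lgh}.

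\begin{theorem}\label{thm:main}
Suppose that $\inf_{Q\in\cC}\delta(Q)<\infty$. There is a measure $\hat Q$, with
a density $\hat q$ that is positive and finite a.e., such that the following
statements hold for every sequence $(Q_n)$ in $\cC$ along which $\delta$ tends
to its infimum.
\begin{enumerate}
\item Both $m_P(q_n,\hat q)$ and $\|\ln(q_n/\hat q)\|_1$ tend to zero.
\item For every measure $P'$ such that $\inf_{Q\in\cC}\gain{Q}{P'}$ is finite,
\[
\int_\Omega\ln\frac{\mathrm dP'}{\mathrm d\hat Q}\dP
=\lim_{n\to\infty}\int_\Omega\ln\frac{\mathrm dP'}{\mathrm dQ_n}\dP .
\]
\item For every $R\in\cC$,
\[
\int_\Omega\frac{\mathrm dP}{\mathrm d\hat Q}\,\mathrm dR
\le P(\Omega)+R(\Omega)-\liminf_{n\to\infty}Q_n(\Omega).
\]
\end{enumerate}
\end{theorem}

The measure $\hat Q$ is the RIPr of $P$ on $\cC$. To construct it, we take
$t=1/2$ in \eqref{eq:mix} and symmetrize in $Q$ and $R$. The masses cancel, the
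left-hand side becomes \eqref{eq:cosh}, and Jensen's inequality gives a Cauchy
sequence in $L_1(P)$. This settles Parts 1 and 2. For Part 3 we divide
\eqref{eq:mix} by $t$ and let $t$ tend to zero more slowly than $\delta(Q_n)$.
The claim is then one application of Fatou's lemma.

\subsection{Discussion}
The original proof \cite[Appendix~A]{lgh} treats $m_P$ as a metric. It obtains
the triangle inequality from a criterion of Chen et al.~\cite{ccr}, solves for
the function that converts the integrand of $m_P^2$ into $|\ln(f/f')|$, verifies
by differentiation that this function is concave, and deduces completeness.
Identity \eqref{eq:cosh} removes these steps. The function in question is
$s\mapsto2\operatorname{arcosh}(e^s)$, so its concavity is just the convexity of
$\ln\cosh$, and the limit may be taken in $L_1(P)$ from the outset. For Part 3,
the original proof forms two nested mixtures, splits the gain into
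Itakura--Saito divergences, estimates these, and removes the mixtures in two
successive limits. We use one mixture, no decomposition and one limit.

The closest later work is that of Larsson et al.~\cite{lrr}. Their
Corollary~4.10 already gives a direct Cauchy estimate in $L_1(P)$ for
probability measures. They then identify the limit with the RIPr of their
general theory, which is constructed from a sequence of bounded utility
functions and two applications of a Koml\'os-type lemma. Our proof needs no
projection to be constructed beforehand, and it includes the mass terms that
arise for general finite measures.

The individual ideas are not new, and our contribution is their arrangement
into a short proof. Using midpoints to obtain a Cauchy sequence, and small
mixtures to obtain an inequality for its limit, goes back to
Csisz\'ar~\cite{csiszar} and Tops{\o}e~\cite{topsoe}, and to Li~\cite{li} for
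the RIPr. Proposition~\ref{prop:zero} with its argument, the midpoint bound
\eqref{eq:midpoint}, the use of Jensen's inequality to pass to $L_1(P)$, and a
mixing weight of order $\delta(Q_n)^{1/2}$ all appear in~\cite{lgh}. Applying
Fatou's lemma to $t^{-1}\ln(1-t+tx)$ is the standard way to derive the
first-order condition at a log-optimal point, as in
\cite[Proposition~2.4]{lrr}. Here it is applied along the minimizing sequence
instead.

\section{Optimal \texttt{E}-statistics}\label{sec:estat}

From here on, $P$ and the elements of $\cC$ are probability measures. The second
central result of~\cite{lgh}, their Theorem~5, follows at once.

\begin{theorem}\label{thm:strongest}
If $\inf_{Q\in\cC}\delta(Q)<\infty$, then $E^*=\mathrm dP/\mathrm d\hat Q$ is an
\E-statistic that satisfies \eqref{eq:numeraire}. In particular, it is
strongest.
\end{theorem}

\subsection{Infinite Description Gain}
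Even when $\delta$ is identically infinite, Theorem~\ref{thm:main} applies to
the shifted set $\cC+\varepsilon P$. The resulting projections converge as
$\varepsilon\to0$, which gives the following.

\begin{theorem}\label{thm:general}
Whatever the value of $\inf_{Q\in\cC}\delta(Q)$, there is an \E-statistic $E^*$
that is positive and finite a.e.\ and satisfies \eqref{eq:numeraire}.
\end{theorem}

\subsection{Related Work}
Theorem~\ref{thm:general} is due to Larsson et al.\ \cite[Theorem~2.6]{lrr}.
Their version is more general, as it requires neither $\mu$ nor $Q^*$, and they
too proceed by regularizing the logarithm. We include the result to show that,
in the present setting, the order of deduction in~\cite{lrr} can be reversed:
the numeraire follows from Theorem~\ref{thm:main}, and no Koml\'os-type lemma is
needed for either.

\section{Summary and Future Work}\label{sec:summary}

We have derived the existence of the RIPr, the convergence of minimizing
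sequences and the bound on the likelihood ratio from the mixing inequality
\eqref{eq:mix}. An analogue of this inequality holds for any concave score in
place of the logarithm. It would be interesting to know for which scores it
gives an equally short proof that minimizing sequences converge.

\appendices
\section{Proofs}

\subsection{Proofs for Section~\ref{sec:ripr}}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
The gain from $Q$ to $(Q+Q^*)/2$ has an integrand that is at least $-\ln2$, and
equal to $+\infty$ a.e.\ on $\{q=0\}$. Since $\delta(Q)<\infty$, that set is
$P$-null. Inequality \eqref{eq:mix} is $\gain{Q}{(1-t)Q+tR}\le\delta(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Taking $R=Q$ in \eqref{eq:mix} shows that $\delta\ge0$. Given $Q$ with
$\delta(Q)<\infty$ and $\varepsilon>0$, choose $R\in\cC$ with
$\gain{Q}{R}>\delta(Q)-\varepsilon$. This gain is finite, so
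$\ln(r/q)\in L_1(P)$. For every $S\in\cC$ for which the left-hand side is
defined, we therefore have
\[
\gain{R}{S}=\gain{Q}{S}-\gain{Q}{R}<\varepsilon .
\]
Hence $\delta(R)\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Let $\delta(Q)$ and $\delta(R)$ be finite. Take $t=1/2$ in \eqref{eq:mix} and
average with the same inequality for $Q$ and $R$ interchanged. This gives
\begin{equation}\label{eq:midpoint}
m_P^2(q,r)\le\frac{\delta(Q)+\delta(R)}2 .
\end{equation}
If $c:=P(\Omega)>0$, then \eqref{eq:cosh} and Jensen's inequality for $P/c$
yield
\[
c\,\ln\cosh\frac{\|\ln(q/r)\|_1}{2c}\le\frac{\delta(Q)+\delta(R)}2 .
\]
So $\|\ln(q/r)\|_1$ is finite, and tends to zero when
$\delta(Q)+\delta(R)$ does. The same is trivially true if $c=0$.

Now let $(Q_n)$ be a minimizing sequence. By Proposition~\ref{prop:zero},
$\delta(Q_n)\to0$, and we discard the finitely many terms with
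$\delta(Q_n)=\infty$. By the above, $\ln(q_n/q_1)$ is a Cauchy sequence in
$L_1(P)$. Call its limit $u$, and set $\hat q=q_1e^u$ on $\{p>0\}$ and
$\hat q=0$ elsewhere. Then \eqref{eq:cosh} and $\ln\cosh y\le|y|$ give
\[
2m_P^2(q_n,\hat q)\le\|\ln(q_n/\hat q)\|_1\to0 .
\]
Any other minimizing sequence $(Q_n')$ satisfies $\|\ln(q_n'/q_n)\|_1\to0$, so
it has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
By hypothesis, $\gain{R}{P'}$ is finite for some $R\in\cC$, so $P'$ is finite
and $\ln(p'/r)\in L_1(P)$. By \eqref{eq:mix} with $t=1/2$, the positive part of
$\ln(r/q_n)$ is integrable, and hence so is that of $\ln(p'/q_n)$. Thus
$\gain{Q_n}{P'}$ is defined and less than $\infty$. By hypothesis it is not
$-\infty$, so $\ln(p'/q_n)\in L_1(P)$. By Part 1, these functions converge to
$\ln(p'/\hat q)$ in $L_1(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
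Passing to a subsequence cannot decrease $\liminf_n Q_n(\Omega)$, so by Part 1
we may assume that $q_n\to\hat q$ a.e. Choose $t_n\in(0,1/2]$ with $t_n\to0$ and
$\delta(Q_n)/t_n\to0$, for instance $t_n=\min\{1/2,\ \delta(Q_n)^{1/2}+1/n\}$.
The functions
\[
h_n=\frac1{t_n}\ln\Bigl(1+t_n\Bigl(\frac r{q_n}-1\Bigr)\Bigr)
\]
are at least $t_n^{-1}\ln(1-t_n)\ge-2$ and converge a.e.\ to $r/\hat q-1$. By
\eqref{eq:mix},
\[
\int_\Omega h_n\dP\le\frac{\delta(Q_n)}{t_n}+R(\Omega)-Q_n(\Omega).
\]
Fatou's lemma now gives
\[
\int_\Omega\frac r{\hat q}\dP-P(\Omega)
\le R(\Omega)-\liminf_{n\to\infty}Q_n(\Omega),
\]
and the integral on the left equals $\int_\Omega(p/\hat q)\,\mathrm dR$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:estat}}

\begin{proof}[Proof of Theorem~\ref{thm:strongest}]
All masses in Theorem~\ref{thm:main} (3) equal one, so $E^*=p/\hat q$ is an
\E-statistic. Take $Q_n\in\cC$ with $q_n\to\hat q$ a.e. For any \E-statistic
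$E$, Fatou's lemma gives
\[
\int_\Omega\frac E{E^*}\dP=\int_{\{p>0\}}E\hat q\,\mathrm d\mu
\le\liminf_{n\to\infty}\int_\Omega E\,\mathrm dQ_n\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\varepsilon>0$. All elements of $\cC+\varepsilon P$ have the same mass, and
every gain between them is at most $1/\varepsilon$, because
$\ln\frac{r+\varepsilon p}{q+\varepsilon p}\le\frac r{\varepsilon p}$. So
Theorem~\ref{thm:main} applies to this set. The RIPr has a density that equals
$g_\varepsilon=f_\varepsilon+\varepsilon p$ a.e., where $f_\varepsilon\ge0$ is
an a.e.\ limit of densities from $\cC$. By Part 3 and Fatou's lemma,
\begin{equation}\label{eq:shift}
\int_\Omega\frac{f+\varepsilon p}{g_\varepsilon}\dP\le1
\end{equation}
for every a.e.\ limit $f$ of densities from $\cC$.

For $0<\eta<\varepsilon$ put $x=g_\eta/g_\varepsilon$ and
$a=f_\varepsilon/g_\varepsilon\in[0,1]$. Using \eqref{eq:shift} at $\varepsilon$
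with $f=f_\eta$, and at $\eta$ with $f=f_\varepsilon$, we find
$\int_\Omega x\dP\le1$ and $\int_\Omega(a/x)\dP\le1$. Therefore
\[
\int_\Omega a\,\frac{(x-1)^2}{x}\dP
=\int_\Omega\Bigl(ax+\frac ax-2a\Bigr)\dP\le2\int_\Omega(1-a)\dP .
\]
Now $1-a=\varepsilon\,(p/q^*)(q^*/g_\varepsilon)$, and the last factor has
integral at most one by \eqref{eq:shift}. By Markov's inequality, $a\to1$ in
probability as $\varepsilon\to0$, so the right-hand side tends to zero. It
follows that $x\to1$ in probability, uniformly in $\eta<\varepsilon$. In other
words, $\ln g_\varepsilon$ is Cauchy in probability. Along some sequence
$\varepsilon_k\to0$, both $g_{\varepsilon_k}$ and $f_{\varepsilon_k}$ thus
converge a.e.\ to a positive and finite function $g$.

Let $E^*=p/g$ on $\{p>0\}$ and $E^*=0$ elsewhere. Fatou's lemma in
\eqref{eq:shift} gives
$\int_\Omega E^*\,\mathrm dQ=\int_\Omega(q/g)\dP\le1$ for all $Q\in\cC$.
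Finally, let $E$ be an \E-statistic. It is finite a.e.\ because $P\ll Q^*$. By
Fatou's lemma, the bound $\int_{\{p>0\}}Eq\,\mathrm d\mu\le1$ passes from the
densities in $\cC$ to each $f_{\varepsilon_k}$, and from there to $g$. This is
\eqref{eq:numeraire}.
\end{proof}

\end{document}
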